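\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cn}[1]{\textcircled{\scriptsize #1}}

\title{Winding strings from the s-rule: a converse to the\\
quantum integrable model/gauge correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \textsc{xxz} gauge/Bethe correspondence arises when a two-dimensional gauge
theory is supplemented by strings wound on a circle. We prove a converse. Add
arbitrary towers of massive vector multiplets and hypermultiplets to a unitary
quiver theory with generic adjoint mass, and regularize them in any way. If the
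vacua disappear whenever one rank becomes large, then either the theory is an
ordinary finite quiver, or the towers are those of strings wound on a single
circle with a graph automorphism as monodromy. We determine exactly which
monodromies are allowed. For one gauge group the only possibilities are the
\textsc{xxx}, \textsc{xxz} and Izergin--Korepin chains. We also give D--brane
realizations of the Bethe equations of all twisted affine types.
\end{abstract}

\section{Introduction}

One of the sharpest links between supersymmetry and integrability is the
gauge/Bethe correspondence of Nekrasov and Shatashvili~\cite{NS}. The vacuum
equations of a two-dimensional $U(N)$ theory with $L$ flavors and an adjoint of
twisted mass $\eta$ are the Bethe equations for $N$ magnons on an \textsc{xxx}
chain with $L$ sites. This theory lives on D--branes in the fluxtrap
background~\cite{HOR}.

The \textsc{xxz} chain is obtained by giving each field a tower of Kaluza--Klein
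partners~\cite{NS}. Orlando~\cite{Orlando} realized these states as fundamental
strings wound on a circle, and observed that several $q$--deformations in the
literature share this origin. Later constructions cover rational, trigonometric
and elliptic chains~\cite{CY} and superspin chains~\cite{IMRY}. Folded quivers
have been related to Bethe equations in~\cite{DHKM,CK}. These works start from a
geometry or from an algebra and derive the spectrum of the gauge theory. They
leave open whether some other collection of massive states would serve equally
well.

In this note we settle that question for states that come in multiplets of eight
supercharges. We allow arbitrary discrete masses, multiplicities and growth, and
we assume neither a higher-dimensional origin nor an $R$--matrix. Our only
requirement is a weak form of the s-rule of Hanany and Witten~\cite{HW}: there
are no vacua when one rank is very large and the others are fixed. Any
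correspondence with a finite-dimensional spin chain needs this, because such a
chain holds only finitely many magnons. We show that this requirement alone
forces the towers to be winding towers, and that it holds for the winding towers
that we list. The list contains the untwisted circle of~\cite{Orlando}, and also
circles with monodromy, which lead to twisted quantum affine algebras.

The closest precedent is the theorem of Belavin and Drinfeld~\cite{BD}, by which
the poles of a non-degenerate classical $r$--matrix form a discrete subgroup of
$\C$. There the input is the Yang--Baxter equation, while here it is only the
absence of vacua. For the standard quivers, the vanishing and counting of vacua
are discussed in~\cite{IMRY,SZZZ}. Obstructions to the correspondence for chiral
quivers were found in~\cite{GLY}. The functions at which we arrive are known.
They appear in the Bethe equations of Reshetikhin and Wiegmann~\cite{RW} and, for
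general quivers with an automorphism, in the folded shuffle algebras
of~\cite{NW}. What is new is that there are no others.

\section{Towers of states, the s-rule and winding strings}

Consider a two-dimensional theory with gauge group $\prod_{i\in I}U(N_i)$, where
$I$ is finite. It is built from $\mathcal N=(4,4)$ multiplets, and a twisted mass
$\eta$ for the adjoint chirals breaks supersymmetry to $\mathcal N=(2,2)$. A
\emph{tower} is a function $\C\to\Z_{\ge0}$ with closed discrete support. It
counts the multiplets of each complex twisted mass. We allow three kinds:
\begin{itemize}
\item adjoint vector multiplets $V_i$, with $V_i(x)=V_i(-x)$ and $V_i(0)=1$;
\item bifundamental and adjoint hypermultiplets $H_{ij}$, with
$H_{ij}(x)=H_{ji}(-x)$. An adjoint of mass $x$ is counted at both $x$ and $-x$,
so $H_{ii}(0)$ is even;
\item fundamental hypermultiplets $F_i\neq0$, whose masses are measured from a
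flavor mass $a_i$.
\end{itemize}
Thus every node has at least one flavor. We take the quiver defined by
$H_{ij}\ne0$ to be connected. Let $K$ be the $\Q$--span of the supports of all
the towers. It is countable, and we assume that the masses are generic:
\begin{equation}\label{eq:generic}
 \eta\notin K,\qquad a_i-a_j\notin K+\Q\eta\quad(i\ne j).
\end{equation}

Integrating out the massive fields as in~\cite{NS} gives the equations
\begin{equation}\label{eq:vac}
 P_i(u_{i,k})\prod_{(j,l)\neq(i,k)}S_{ij}(u_{i,k}-u_{j,l})=z_i
\end{equation}
for the eigenvalues $u_{i,k}$ of the vector multiplet scalars, which we call
roots. The twists $z_i\in\C^*$ are the exponentiated Fayet--Iliopoulos
parameters. Formally,
\begin{equation}\label{eq:PS}
\begin{aligned}
 P_i(u)&=\prod_x\left(\frac{u-a_i-x+\eta/2}{u-a_i-x-\eta/2}\right)^{F_i(x)},\\
 S_{ij}(u)&=\prod_x\left(\frac{u-x+\eta/2}{u-x-\eta/2}\right)^{H_{ij}(x)}
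 \left(\frac{u-x-\eta}{u-x+\eta}\right)^{\delta_{ij}V_i(x)} .
\end{aligned}
\end{equation}
The products need not converge. A \emph{regularization} is any choice of
meromorphic functions $P_i$, $S_{ij}$ on $\C$ with the zeros and poles shown. By
\eqref{eq:generic} no zero cancels a pole.

As usual, a \emph{vacuum} is a solution of \eqref{eq:vac} at which no charged
multiplet is massless. This means that every factor in \eqref{eq:vac} is finite
and non-zero, and that $u_{i,k}-u_{i,l}\notin\supp V_i$ for $k\neq l$. The theory
obeys the \emph{s-rule} if the following holds for each node $i$ and each choice
of the ranks $N_j\ge0$, $j\neq i$: for all sufficiently large $N_i$, the set of
twists $(z_j)_{j\in I}$ that admit a vacuum has empty interior.

Next we describe the spectrum of wound strings. Take a finite graph $X$ without
loops. Give each oriented edge $e$ a mass $\mu_e$, which changes sign with the
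orientation. Choose a mass-preserving automorphism $\sigma$ and a period
$\omega\in\C^*$. Let $I$ be a set of representatives of the $\sigma$--orbits of
vertices, each with a finite list $B_i$ of flavor masses. A string that winds $w$
times gains the mass $w\omega$ and sees the vertex $j$ as $\sigma^wj$. Writing
$[x]$ for a single multiplet of mass $x$, the \emph{winding spectrum} is
\begin{equation}\label{eq:winding}
 V_i=\sum_{w:\,\sigma^wi=i}[w\omega],\qquad
 H_{ij}=\sum_{w}\ \sum_{e:\,\sigma^wj\to i}[\mu_e+w\omega],\qquad
 F_i=\sum_{w:\,\sigma^wi=i}\ \sum_{b\in B_i}[b+w\omega].
\end{equation}
The towers of~\cite{Orlando} have $\sigma=1$ and $|\omega|=1/R$. We also admit
the case without a circle, where $\sigma=1$ and only $w=0$ is kept. Borrowing a
term from~\cite{FSS}, we say that $\sigma$ satisfies the \emph{linking condition}
if each vertex is joined to its own orbit by at most one edge.

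\begin{theorem}
Under the assumptions above, three statements are equivalent.
\begin{enumerate}
\item[\cn1] The s-rule holds for some regularization.
\item[\cn2] For each $i$ there is a group $\Gamma_i$, equal to $\{0\}$ or to
$\Z\omega_i$ with $\omega_i\neq0$, such that:
\begin{itemize}
\item $V_i$ is the indicator function $\one_{\Gamma_i}$;
\item $F_i$ and all $H_{ij}$ are $\Gamma_i$--invariant and supported on finitely
many cosets;
\item either $H_{ii}=0$, or $\Gamma_i=\Z\omega_i$ and
$H_{ii}=\one_{\Gamma_i+\omega_i/2}$.
\end{itemize}
\item[\cn3] The towers form a winding spectrum \eqref{eq:winding} that satisfies
the linking condition.
\end{enumerate}
\end{theorem}

The proof has three parts. We first show that any violation of \cn2 produces
vacua of unbounded rank at small twist. We then identify \cn2 with \cn3. Finally
we return to \cn1 by proving an explicit bound on the ranks.

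\bigskip
\noindent\textbf{Vacua at small twist.}
As $z_i\to0$ the roots line up in strings attached to the flavors, a familiar
feature of the Higgs phase~\cite{SZZZ}. We need a criterion that guarantees
actual solutions in any regularization.

Number all the roots $k=1,\dots,N$, and let $i_k$ be the node of root $k$. Choose
limiting positions $p_k$, and put $u_k=p_k+\delta_k$ and $\delta_0=0$. Let
$m_{k0}$ be the order of $P_{i_k}$ at $p_k$, and let $m_{kl}$ be the order of
$S_{i_ki_l}$ at $p_k-p_l$. Poles count negatively. Then $m_{kl}=-m_{lk}$ for
$k,l\geq1$, and \eqref{eq:vac} reads
\begin{equation}\label{eq:local}
 U_k(\delta)\prod_{0\le l\le N,\ l\neq k}(\delta_k-\delta_l)^{m_{kl}}=z_{i_k},
\end{equation}
with $U_k$ holomorphic and non-zero at $\delta=0$. We call $k$ and $l$
\emph{linked} if $m_{kl}\neq0$.

A \emph{scaling} is a tree on $\{0,\dots,N\}$, whose edges need not be links,
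with positive rational weights on its $N$ edges. It must have two properties.
\begin{enumerate}
\item[(i)] The path between any two linked vertices $k,l$ has a unique lightest
edge. We denote its weight by $\beta_{kl}$.
\item[(ii)] $\sum_l m_{kl}\beta_{kl}=1$ for $k=1,\dots,N$. With the lightest
edges held fixed, the matrix $M$ of this linear system for the weights is
invertible.
\end{enumerate}

\begin{lemma}\label{lem:scaling}
Given a scaling, there are an integer $D>0$ and a holomorphic family $\delta(t)$,
with $\delta(0)=0$, that solves \eqref{eq:local} with all $z_i=t^D$ for small
$t\neq0$. For linked $k,l$, the difference $\delta_k-\delta_l$ vanishes to order
exactly $D\beta_{kl}$. Vacua exist for a non-empty open set of twists, unless two
roots on the same node $i$ have $p_k-p_l\in\supp V_i$ and
$\delta_k(t)\equiv\delta_l(t)$.
\end{lemma}

\begin{proof}
Let $D$ be a common denominator of the weights $\beta_e$. The differences of
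$\delta$ along the edges of the tree are linear coordinates. Write them as
$t^{D\beta_e}y_e$. By (i), for a linked pair with lightest edge $e$,
\[
 \delta_k-\delta_l=\pm t^{D\beta_{kl}}\bigl(y_e+O(t)\bigr).
\]
By (ii), the power $t^D$ cancels from \eqref{eq:local}. What remains is
\[
 c_k\prod_e y_e^{M_{ke}}\,\bigl(1+O(t)\bigr)=1,\qquad c_k\neq0,
\]
which is holomorphic near $\{0\}\times(\C^*)^N$. At $t=0$ this monomial system
has a solution with non-zero Jacobian, since $\det M\neq0$. The implicit function
theorem gives the family.

For small $t\ne0$ all factors in \eqref{eq:vac} are finite and non-zero, and the
Jacobian with respect to the roots does not vanish. Since $\supp V_i$ is closed
and discrete, the solution is a vacuum except in the stated case. A vacuum with
non-zero Jacobian persists when the twists are varied.
\end{proof}

Summing (ii) over a set $A$ of roots cancels the internal links and gives
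\begin{equation}\label{eq:cut}
 \sum_{k\in A,\ l\notin A}m_{kl}\beta_{kl}=|A| .
\end{equation}
Suppose that a single link, with $m_{kl}>0$, joins $A$ to its complement, which
contains $0$. We call this link a \emph{bridge}. We always take it as an edge of
the tree, and \eqref{eq:cut} fixes its weight to be $|A|/m_{kl}$.

From now on fix a node $i$ and write $V=V_i$. The towers $F_i$ and $H_{ij}$ can
be treated together. Let $T$ be one of them, with $T\neq0$, and choose a vertex
$*$ and a point $o$ as follows.
\begin{itemize}
\item For $T=F_i$, take $*=0$ and $o=a_i$.
\item For $T=H_{ij}$, where $j=i$ is allowed, let $*$ be a root on node $j$ at
$o=a_j+b-\eta/2$, with $b\in\supp F_j$.
\end{itemize}
Denote the point $o+x+n\eta/2$, with $x\in K$, by $(x,n)$, and call $n$ its
level. All further roots belong to node $i$ and are placed at odd levels. By
\eqref{eq:generic} and \eqref{eq:PS} their links are
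\begin{equation}\label{eq:links}
\begin{gathered}
 m_{k*}=T(x)\ \text{ if }p_k=(x,-1),\qquad
 m_{k*}=-T(x)\ \text{ if }p_k=(x,1),\\
 m_{kl}=V(x-x')\ \text{ if }p_k=(x,n+2),\ p_l=(x',n).
\end{gathered}
\end{equation}
For $T=H_{ij}$ none of these roots is linked to $0$. This follows from
\eqref{eq:generic} if $j\ne i$, and from the parity of the levels if $j=i$. The
link from $*$ to $0$ is then a bridge and needs no further attention.

\begin{lemma}\label{lem:hub}
Let $w_1,\dots,w_s\in K$ be distinct, and let $x_0\in K$. Suppose that
$T_k=T(w_k)>0$ and $V_k=V(x_0-w_k)>0$ for all $k$, and that
\begin{equation}
 \Delta=\sum_{k=1}^s\max(T_k,V_k)-T(x_0)>0 .
\end{equation}
Place \emph{spokes} at $(w_k,-1)$, a \emph{hub} $h$ at $(x_0,1)$, and a
\emph{tail} at $(x_r,2r+1)$, $r=1,\dots,n$, where $x_r-x_{r-1}\in\supp V$. This
configuration has a scaling whenever $n\ge\Delta$.
\end{lemma}

\begin{proof}
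The links along the tail are bridges. Join $h$ to $*$ by an edge of weight
$\alpha>1$. The equation (ii) for spoke $k$ is $T_k\beta_{k*}-V_k\beta_{kh}=1$.
If $T_k\le V_k$ we join the spoke to $*$, and otherwise we join it to $h$. The
solutions are
\begin{equation}\label{eq:spokes}
\begin{aligned}
 T_k\le V_k:&\quad \beta_{kh}=\alpha,&\quad
   \beta_{k*}&=(V_k\alpha+1)/T_k>\alpha,\\
 T_k> V_k:&\quad \beta_{k*}=\alpha,&\quad
   \beta_{kh}&=(T_k\alpha-1)/V_k>\alpha .
\end{aligned}
\end{equation}
The strict inequalities give (i). The remaining equation is \eqref{eq:cut} for
the hub together with the tail, namely $\sum_kV_k\beta_{kh}-T(x_0)\alpha=n+1$. By
\eqref{eq:spokes} it becomes
\[
 \Delta\,\alpha=n+1+\#\{k:T_k>V_k\}.
\]
This determines $\alpha>1$. The linear system has a unique solution, so its
matrix is invertible.
\end{proof}

Tails of any length exist because $V(0)=1$. Only roots at the same level can
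differ by an element of $K$. So the s-rule can survive such a configuration only
if two spokes fall into the exceptional case of Lemma~\ref{lem:scaling}.

\bigskip
\noindent\textbf{From \cn1 to \cn2.}
Assume the s-rule, in an arbitrary regularization.

\medskip
\noindent\emph{Step 1: the matter towers are periodic.}
Let $T(w)>0$ and $V(v)>0$. Use one spoke at $w$ and the hub at $x_0=w+v$. With a
single spoke there is no exceptional case, so we must have $\Delta\le0$:
\begin{equation}\label{eq:step1}
 T(w+v)\ \ge\ \max\bigl(T(w),V(v)\bigr).
\end{equation}
Since $V$ is even, $T$ is invariant under translation by every $v\in\supp V$.

\medskip
\noindent\emph{Step 2: the vector tower is a group.}
Take $T=F_i$ and a point $w$ with $m=F_i(w)>0$. By \eqref{eq:step1}, $V\le m$
everywhere. For distinct $v_1,v_2\in\supp V$, put spokes at $w-v_1$ and $w-v_2$,
and the hub at $w$. Then $\Delta=2m-m>0$. The s-rule requires the exceptional
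case, so $v_1-v_2\in\supp V$. Therefore $\Gamma=\supp V$ is a discrete subgroup
of $\C$.

Suppose now that $V(v)\ge2$ for some $v$, so that $v\ne0$ and $m\ge2$. Take
$v_1=0$ and $v_2=v$. By \eqref{eq:spokes}, $\beta_{1h}=m\alpha-1$, while
$\beta_{2h}$ equals $(m\alpha-1)/V(v)$ or $\alpha$. These weights differ, so
$\delta_1\not\equiv\delta_2$ and the s-rule fails. Hence $V=\one_\Gamma$.

\medskip
\noindent\emph{Step 3: there are finitely many cosets.}
If $\supp T$ contained infinitely many cosets of $\Gamma$, we could place any
number of roots at level $-1$ in distinct cosets. All their links are bridges,
and no two roots differ by an element of $\Gamma$. Lemma~\ref{lem:scaling} would
give vacua of unbounded rank.

\medskip
\noindent\emph{Step 4: the adjoint hypermultiplets.}
Suppose that $H=H_{ii}\neq0$. We now use a different configuration, a chain of
$N$ roots on node $i$:
\[
 p_k=a_i+x_k-k\eta/2,\qquad x_1\in\supp F_i,\qquad x_k-x_{k-1}=h_k\in\supp H .
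\]
Its links are
\[
 m_{10}=F_i(x_1),\qquad m_{k,k-1}=H(h_k)\ \ (k\ge2),\qquad
 m_{k,k-2}=-V(h_k+h_{k-1})\ \ (k\ge3).
\]
No two positions differ by an element of $K$. Any scaling for unbounded $N$
therefore contradicts the s-rule.

If $\supp H$ contains two cosets, we can choose each $h_k$ so that
$h_k+h_{k-1}\notin\Gamma$. All links are then bridges, and there is a scaling for
every $N$. Thus $H=m\one_{\Gamma+\gamma}$ for some $m$ and $\gamma$. Since $H$ is
even, $2\gamma\in\Gamma$.

Suppose that $m\geq2$, so that $m_{k,k-1}=m$ and $m_{k,k-2}=-1$. Take the path
$0,1,\dots,N$ as the tree, with weight $\beta_k$ on the edge $(k-1,k)$. The first
edge is a bridge. For $2\le k\le N$, equation \eqref{eq:cut} with
$A=\{k,\dots,N\}$ gives
\begin{equation}\label{eq:chain}
 m\beta_k-\min(\beta_{k-1},\beta_k)-\min(\beta_k,\beta_{k+1})=r_k,
 \qquad r_k=N-k+1 .
\end{equation}
The first minimum is absent for $k=2$, and the second is absent for $k=N$. We
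construct a solution that rises to a single peak and then falls.

Put $\nu=m-1$ and define two sequences by
\[
 \lambda_1=0,\quad \nu\lambda_k=r_k+\lambda_{k-1};\qquad\qquad
 \rho_{N+1}=0,\quad \nu\rho_k=r_k+\rho_{k+1}.
\]
For $2\le p\le N$ and $n=N-p$ they are given by
\[
 \lambda_p=\sum_{s=1}^{p-1}(n+s)\,\nu^{-s},\qquad
 \rho_{p+1}=\sum_{s=1}^{n}(n+1-s)\,\nu^{-s}.
\]
Choose $N\equiv2\bmod4$. Then $\lambda_p\ne\rho_{p+1}$ in every case.
\begin{itemize}
\item If $p-1\ge n$, then $\lambda_p>\rho_{p+1}$ term by term.
\item If $p-1<n$ and $\nu\geq2$, then $\nu^{n-1}\lambda_p$ is an integer and
$\nu^{n-1}\rho_{p+1}$ is not.
\item If $\nu=1$, the two numbers are integers whose sum $N(N-1)/2$ is odd.
\end{itemize}
Let $p\geq2$ be the first index with $\lambda_p>\rho_{p+1}$, and set
\[
 \beta_k=\lambda_k\ \ (2\le k<p),\qquad
 \beta_p=\frac{r_p+\lambda_{p-1}+\rho_{p+1}}{m},\qquad
 \beta_k=\rho_k\ \ (k>p).
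\]
The $\rho_k$ decrease strictly, by downward induction from
$\nu(\rho_k-\rho_{k+1})=1+\rho_{k+1}-\rho_{k+2}$. For $2\le k\le p$ the choice of
$p$ gives $\lambda_{k-1}<\rho_k$, and hence
\[
 \nu(\lambda_k-\lambda_{k-1})=r_k-(\nu-1)\lambda_{k-1}
 \ \ge\ r_k-(\nu-1)\rho_k=\rho_k-\rho_{k+1}>0 .
\]
Finally, $m\beta_p=\nu\lambda_p+\rho_{p+1}=\nu\rho_p+\lambda_{p-1}$ shows that
$\beta_p$ exceeds both $\rho_{p+1}$ and $\lambda_{p-1}$. So
\[
 \beta_2<\dots<\beta_p>\dots>\beta_N>0 .
\]
This gives (i), and it reduces \eqref{eq:chain} to the relations that define the
weights. These relations determine the weights successively from the two ends, so
the system is invertible. We have found a scaling for unbounded $N$, which is a
contradiction.

Therefore $m=1$. As $H(0)$ is even, $\gamma\notin\Gamma$.

\medskip
\noindent\emph{Step 5: the group is not a lattice.}
Suppose that $\Gamma$ has rank two, and fix $v\in\Gamma\setminus\{0\}$. The zeros
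and poles of $P_i$ and $S=S_{ii}$ are $\Gamma$--periodic by the previous steps.
The ratios
\[
 E(u)=\frac{P_i(u+v)}{P_i(u)},\qquad G(u)=\frac{S(u+v)}{S(u)}
\]
are therefore entire and have no zeros.

Apply Lemma~\ref{lem:hub} with $T=F_i$. Put spokes at $w$ and $w+v$, where
$F_i(w)>0$, the hub at $x_0=w$, and the tail at arbitrary points
$x_r\in w+\Gamma$. For all large $n$, uniformly in the $x_r$, the s-rule forces
$\delta_1\equiv\delta_2$, that is, $u_2=u_1+v$. Divide the equation
\eqref{eq:vac} of the second spoke by that of the first, and let $t\to0$:
\[
 E(a_i+w-\eta/2)\,\frac{S(v)}{S(-v)}\,
 \prod_{r=0}^nG\bigl(w-x_r-(r+1)\eta\bigr)=1 .
\]
Comparing the identities for $n$ and $n-1$ gives $G(x-(n+1)\eta)=1$ for all
$x\in\Gamma$ and all large $n$. The multiples of $\eta$ are distinct on the
compact torus $\C/\Gamma$, so these points accumulate in $\C$. Hence $G\equiv1$.

Since $v$ was arbitrary, $S$ is an elliptic function. The sum of its zeros minus
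the sum of its poles must then lie in $\Gamma$. By \eqref{eq:PS} this sum is
$2\eta$ if $H_{ii}=0$, and $\eta$ otherwise. Both contradict \eqref{eq:generic}.

So $\Gamma$ is $\{0\}$ or $\Z\omega_i$. If $H_{ii}\ne0$, Step 4 gives
$\Gamma=\Z\omega_i$ and $\gamma\equiv\omega_i/2$. This proves \cn2.

\bigskip
\noindent\textbf{Equivalence of \cn2 and \cn3.}
Assume \cn2. A non-zero $H_{ij}$ is invariant under both $\Gamma_i$ and
$\Gamma_j$, and it is supported on finitely many cosets of each. The two groups
are therefore commensurable. Since the quiver is connected, either all the
$\Gamma_i$ are trivial or none is. In the first case all towers are finite and
$H_{ii}=0$, which is the spectrum without a circle.

In the second case we can write $\Gamma_i=\Z r_i\omega$ with a common $\omega$
and positive integers $r_i$. We may take $r_i$ even whenever $H_{ii}\ne0$. Let
$X$ have the vertices $(i,s)$, with $s\in\Z/r_i$, and let $\sigma(i,s)=(i,s+1)$.
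The edges and flavors are chosen as follows.
\begin{itemize}
\item For each unordered pair $i\neq j$, write $H_{ij}$ as a finite sum of
indicator functions of cosets $\mu+\Gamma_i+\Gamma_j$. For each term, draw an
edge of mass $\mu$ from $(j,s')$ to $(i,s)$ whenever
$s\equiv s'\bmod\gcd(r_i,r_j)$.
\item If $H_{ii}\neq0$, join $(i,s)$ to $(i,s+r_i/2)$ by one massless edge.
\item Let $B_i$ list representatives of the cosets in $F_i$, with multiplicity.
\end{itemize}
With the representatives $(i,0)$, formula \eqref{eq:winding} reproduces all the
towers, and the linking condition holds.

Conversely, assume \cn3. Without a circle, \cn2 is immediate. With a circle, let
$r_i$ be the length of the orbit of $i$. The first two conditions of \cn2 hold
with $\omega_i=r_i\omega$. If an edge joins $i$ to $\sigma^si$, then an edge also
joins $i$ to $\sigma^{-s}i$. By the linking condition they are the same edge, so
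$s\equiv r_i/2\bmod r_i$. The automorphism $\sigma^s$ reverses this edge, so its
mass is zero. This gives the last condition.

\bigskip
\noindent\textbf{From \cn2 back to \cn1.}
We use the \emph{standard regularization}. In $P_i$ and $S_{ij}$, the product of
linear factors over a coset of $\Gamma_i$ is replaced by $f_i$, where
\[
 f_i(u)=u\ \text{ if }\Gamma_i=\{0\},\qquad
 f_i(u)=\sin(\pi u/\omega_i)\ \text{ if }\Gamma_i=\Z\omega_i .
\]
Put $q=1$ in the first case and $q=e^{\pi\mathrm i\eta/\omega_i}$ in the second.
Counting cosets with multiplicity, let
\[
 \ell_i=|F_i/\Gamma_i|+\sum_{j\ne i}N_j\,|H_{ij}/\Gamma_i| .
\]
We claim that every vacuum with $z_i^2\notin q^{\Z}$ satisfies
\begin{equation}\label{eq:bound}
 N_i\le\ell_i\ \text{ if }H_{ii}=0,\qquad\qquad
 N_i\le2\ell_i\ \text{ if }H_{ii}\ne0 .
\end{equation}
Only countably many values of $z_i$ are excluded, so the s-rule follows.

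In the rational case set $\xi=u$ and $g^\pm(\xi)=g(\xi\pm\eta/2)$. In the
trigonometric case set $\xi=e^{2\pi\mathrm iu/\omega_i}$,
$g^\pm(\xi)=g(q^{\pm1}\xi)$ and $\bar g(\xi)=g(-\xi)$. Let
$Q=\prod_k(\xi-\xi_k)$ be built from the roots on node $i$. The flavors and the
roots on the other nodes combine into a polynomial $\phi$ of degree $\ell_i$. The
equations of node $i$ become
\begin{equation}\label{eq:bethe}
 \Phi^+Q^{--}+\zeta\,\Phi^-Q^{++}=0\quad\text{at each }\xi_k ,
\end{equation}
where $\zeta\in z_iq^{\Z}$. Here $\Phi=\phi$ if $H_{ii}=0$, and $\Phi=\phi\bar Q$
otherwise. At a vacuum the $\xi_k$ are distinct and $Q^{++}(\xi_k)$,
$Q^{--}(\xi_k)$ are non-zero. The next lemma is the standard Wronskian
argument~\cite{PS,MV}.

\begin{lemma}\label{lem:wronski}
For such a $Q$, let $\Phi\neq0$ be any polynomial that satisfies
\eqref{eq:bethe} with $\zeta\notin q^\Z$. Then
$\Phi=\zeta Q^+\tilde Q^--Q^-\tilde Q^+$ for a non-zero polynomial $\tilde Q$ of
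degree $\deg\Phi-N_i$. In particular $N_i\le\deg\Phi$.
\end{lemma}

\begin{proof}
Write $W(g)=\zeta Q^+g^--Q^-g^+$. By \eqref{eq:bethe} we can choose a polynomial
$g_0$ with
\[
 g_0=\frac{\Phi^+}{\zeta Q^{++}}=-\frac{\Phi^-}{Q^{--}}\quad\text{at each }\xi_k .
\]
Then $\Phi-W(g_0)$ vanishes at the $2N_i$ distinct zeros of $Q^+Q^-$, so it
equals $Q^+Q^-g_1$ for a polynomial $g_1$. The map $g\mapsto\zeta g^--g^+$ is
triangular on polynomials, with non-zero diagonal entries $\zeta q^{-n}-q^n$.
Hence $g_1=\zeta g^--g^+$ for some $g$, and $\tilde Q=g_0+Qg$ satisfies
$W(\tilde Q)=\Phi$. The leading terms of $W(\tilde Q)$ do not cancel, again
because $\zeta\notin q^\Z$. This gives the degree.
\end{proof}

For $H_{ii}=0$ the lemma is the first bound in \eqref{eq:bound}. For
$H_{ii}\neq0$ it gives
\[
 \phi\bar Q=\zeta Q^+\tilde Q^--Q^-\tilde Q^+,\qquad\deg\tilde Q=\ell_i .
\]
Put $Y(\xi)=\tilde Q(-\xi)$ and evaluate this identity at $\xi=-\xi_k$. The
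result is $\zeta\bar Q^+Y^-=\bar Q^-Y^+$ at $\xi_k$. At a vacuum
$\bar Q^\pm(\xi_k)\neq0$, so at $\xi_k$ the pair $(Y^+,Y^-)$ is a multiple of
$(\zeta\bar Q^+,\bar Q^-)$. Equation \eqref{eq:bethe} then implies
\[
 (\phi Y)^+Q^{--}+\zeta^2(\phi Y)^-Q^{++}=0\quad\text{at each }\xi_k .
\]
A second application of Lemma~\ref{lem:wronski}, with $\zeta^2$ in place of
$\zeta$, gives $N_i\le\deg(\phi Y)=2\ell_i$. This proves \eqref{eq:bound} and
completes the proof of the theorem. \qed

\section{Applications}

The theorem can be applied to the known quantum versions of the correspondence,
and it also tells us which further string backgrounds to look for.

The model studied in~\cite{NS,Orlando} has a single gauge group $U(N)$. Suppose
that, after some addition of towers, its vacua at generic twist are states of one
finite-dimensional Hilbert space, with different ranks giving different magnon
numbers. Then the s-rule holds, and only three kinds of spectrum are possible.
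Write $u_{kl}=u_k-u_l$, and let $b_1,\dots,b_L$ be the flavor masses modulo
$\Gamma$. The standard regularization gives
\begin{equation}
 \prod_{s=1}^L\frac{f(u_k-b_s+\eta/2)}{f(u_k-b_s-\eta/2)}
 =z\prod_{l\ne k}\frac{f(u_{kl}+\eta)}{f(u_{kl}-\eta)}
 \left[\frac{\cos\frac{\pi}{\omega_1}(u_{kl}-\eta/2)}
            {\cos\frac{\pi}{\omega_1}(u_{kl}+\eta/2)}\right]^{\epsilon}.
\end{equation}
The three cases are:
\begin{enumerate}
\item $f(u)=u$ and $\epsilon=0$, the \textsc{xxx} chain;
\item $f(u)=\sin(\pi u/\omega_1)$ and $\epsilon=0$, the \textsc{xxz} chain, with
exactly the winding tower of~\cite{Orlando};
\item $f(u)=\sin(\pi u/\omega_1)$ and $\epsilon=1$, the Izergin--Korepin
chain~\cite{IK,VR}.
\end{enumerate}
The bounds \eqref{eq:bound} are $N\le L$ and $N\le2L$, the largest magnon numbers
of chains with two and with three states per site. Any other tower has vacua of
unbounded rank for an open set of twists, however it is regularized. This
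includes every finite truncation of the Kaluza--Klein tower that keeps a massive
vector multiplet.

\bigskip

In~\cite{RW} Bethe equations are attached to a simply-laced Dynkin diagram with
Cartan matrix $C$ and an automorphism $\sigma$ of order $r$. Every such
automorphism satisfies the linking condition. For massless edges, the standard
regularization of \eqref{eq:winding} gives
\begin{equation}\label{eq:twisted}
 S_{ij}(u)=\prod_{w=0}^{r-1}
 \frac{\sin\frac{\pi}{r\omega}\bigl(u-w\omega-\tfrac12C_{i,\sigma^wj}\,\eta\bigr)}
      {\sin\frac{\pi}{r\omega}\bigl(u-w\omega+\tfrac12C_{i,\sigma^wj}\,\eta\bigr)},
\end{equation}
which is the scattering factor of those equations.

The string realization of~\cite{Orlando} extends to all these cases. The
following derivation is the usual count of open string ground states, and it
plays no role in the proof of the theorem. Let $\mathcal G\subset SU(2)$ be
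finite, and let $g\in SU(2)$ normalize it. Consider type IIB strings on
\[
 \mathbb R^{1,1}\times\C_\Phi\times(\C_u\times\C^2)/\hat{\mathcal G}.
\]
The group $\hat{\mathcal G}$ is generated by $\mathcal G$, acting on $\C^2$, and
by $g$ combined with a translation of $\C_u$ by $2\pi\alpha'\omega$. Quotients of
this type were used by Witten to produce outer monodromies~\cite{Witten}. Add
fractional D1--branes and flavor D5--branes as in Table~\ref{tab:branes}. Both
are labelled by irreducible representations $\varrho_i$ of $\mathcal G$. They
preserve eight supercharges, because the holonomy lies in $SU(2)$.

\begin{table}[ht]
\centering
\begin{tabular}{lcccc}
\toprule
 & $\mathbb R^{1,1}$ & $\C_u$ (contains the circle) & $\C_\Phi$ & $\C^2/\mathcal G$\\
\midrule
fractional D1 & $\times$ & & & \\
flavor D5 & $\times$ & & & $\times$\\
\bottomrule
\end{tabular}
\caption{Branes for the twisted chains. Going once around the circle acts on
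$\C^2$ by $g$.}
\label{tab:branes}
\end{table}

Conjugation by $g$ permutes the representations by an automorphism $\sigma$ of
the McKay graph. In the covering space~\cite{Taylor}, the $w$--th image of a
brane of type $\varrho_j$ has type $\varrho_{\sigma^wj}$. A string that ends on
this image has the additional mass $w\omega$. By the orbifold
projection~\cite{DM,JM}, its ground states are counted by
\[
 \operatorname{Hom}_{\mathcal G}(\varrho_{\sigma^wj},\varrho_i)
 \qquad\text{and}\qquad
 \operatorname{Hom}_{\mathcal G}(\varrho_{\sigma^wj}\otimes\C^2,\varrho_i).
\]
The first space counts D1--D1 vector multiplets and D1--D5 hypermultiplets. The
second counts D1--D1 hypermultiplets. This is precisely \eqref{eq:winding} for
the McKay graph. Placing no branes on the trivial representation leaves the
finite Dynkin diagram. The mass $\eta$ is switched on by a
fluxtrap~\cite{HOR,Orlando} for the $U(1)$ that rotates $\C_\Phi$ against the
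overall phase of $\C^2$. This symmetry commutes with $\hat{\mathcal G}$.

The classical inclusions of finite subgroups of $SU(2)$~\cite{Slodowy} give every
twisted type:
\begin{itemize}
\item $A_n^{(2)}$, from $\mathcal G=\Z_{n+1}$ and
$g=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$;
\item $D_n^{(2)}$, from the binary dihedral group of order $4(n-2)$ inside the
one of order $8(n-2)$;
\item $E_6^{(2)}$, from the binary tetrahedral group inside the binary octahedral
group;
\item $D_4^{(3)}$, from the quaternion group inside the binary tetrahedral group.
\end{itemize}
In the last three cases $g$ generates the quotient. The Izergin--Korepin chain is
the case $\mathcal G=\Z_3$.

\bigskip

Elliptic chains are obtained in~\cite{NS,CY} by compactifying on a torus. For one
gauge group, anomaly cancellation ties the rank to the number of flavors,
$L=2N$. There is no conflict with our theorem, which concerns unbounded $N$ at
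fixed flavor content. Step 5 shows that no choice of counterterms can place such
a theory in a family that obeys the s-rule.

The theorem determines the spectrum. It does not single out a regularization, it
does not select the Dynkin diagrams among all graphs $X$, and it makes no claim
about completeness of the Bethe ansatz. It also assumes that the towers consist
of $\mathcal N=(4,4)$ multiplets with masses independent of $\eta$. Superspin
chains and the untwisted non-simply-laced chains use more general
$\mathcal N=(2,2)$ matter, for which the corresponding classification remains
open.

\end{document}
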